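\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Failure time of an elastic fiber bundle with thermal noise and disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The life time of a fiber bundle with thermal noise $T$ and strength disorder $T_d$ is obtained beyond mean field, for fibers that join two elastic blocks in any dimension. For weak noise and soft fibers we prove an exact formula for its logarithm, at every load. In two dimensions we give explicit bounds for any fiber stiffness. Disorder raises the effective temperature to a value strictly between $T$ and $T+T_d$. The probability of an early failure has Pomeau's stress dependence, with temperature $T+T_d$ and the Griffith barrier divided by $2d-1$.
\end{abstract}

\bigskip

A solid loaded below its strength may still break after a long delay. Predicting this delay matters in engineering, and it is also a problem of statistical physics, because it depends both on thermal fluctuations and on the heterogeneity of the material. Creep tests on microcrystals, gels and composites \cite{exp} have been fitted by Pomeau's nucleation law \cite{pomeau}
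\begin{equation}
\ln\tau\simeq\alpha\,\frac{\Gamma^dY^{d-1}}{kT_{\rm eff}\,P^{2d-2}}. \label{pom}
\end{equation}
Here $\tau$ is the life time, $P$ the stress, $\Gamma$ the surface energy, $Y$ the Young modulus, $d$ the dimension and $\alpha$ a constant. In heterogeneous samples the fitted $T_{\rm eff}$ is far above the true temperature.

Guarino, Scorretti and Ciliberto \cite{gsc} added a noise of variance $T$ to the democratic fiber bundle. Their simulations showed that a variance $T_d$ of the strengths amplifies this noise. Roux \cite{roux} then found $T_{\rm eff}=T+T_d$ for the first fiber to break. For the whole bundle the correction is instead multiplicative \cite{cgs}, and the low temperature barrier was obtained by Politi, Ciliberto and Scorretti \cite{pcs}; see also \cite{later}. However, a democratic bundle has no stress concentration and hence no crack. Its barrier under a load $f$ per fiber tends to $(1-f)^2/2$ as $T_d\to0$, which is not of the form (\ref{pom}). Models with stress concentration have been treated by simulations and approximate arguments \cite{fuse,yki}, or by following a crack that is already present \cite{cortet}. Disorder was also argued to lower the equilibrium nucleation barrier \cite{an}. Ref.~\cite{pcs} conjectured that the lowering of the barrier persists in more realistic models, and asked for methods that go beyond mean field.

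In this letter we keep the breaking rule and the noise of \cite{gsc}, let the load be transferred elastically, and prove that conjecture for this model with an exact formula. In the statistics of composites it is usual to approximate the failure probability by a product along one growing cluster of breaks \cite{mp}. Our main step is to prove that no other shape or order of breaking does better than a round crack, by combining Griffith's energy balance with a rearrangement inequality.

We consider $N=L^D$ fibers on the periodic lattice $(\mathbb Z/L\mathbb Z)^D$, with $D=d-1\ge1$. They join two elastic blocks, as in the soft clamp models of \cite{clamp}. The stiffness and mean strength of a fiber are one, and the applied force is $Nf$ with $0<f<1$. The rules are the following.

\begin{itemize}
\item[A1] The blocks act on the fiber elongations through the operator $\lambda A$, where
\[
(Aw)(x)=\sum_{y\in\mathbb Z^D}J(y)\,[w(x)-w(x+y)].
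\]
For $y\ne0$, $J(y)=J(-y)$ lies between two positive multiples of $|y|^{-d}$. The symbol $\hat A(k)=\sum_yJ(y)(1-\cos k\cdot y)$ satisfies $\hat A(k)/|k|\to1$ as $k\to0$, as for an elastic half space. The length $\lambda>0$ is proportional to the modulus of the blocks divided by the stiffness of the fibers.

\item[A2] If $B$ is the set of broken fibers, an intact fiber $x$ carries the {\it local stress} $fw_B(x)$, where
\begin{equation}
\lambda Aw_B+1_{B^c}\,w_B=1 . \label{eq}
\end{equation}

\item[A3] The {\it strengths} $\theta_x$ are independent normal variables of mean $1$ and variance $T_d\ge0$.

\item[A4] At each time $u=1,2,\dots$ every fiber receives an independent normal {\it thermal stress} $\xi_x(u)$ of mean zero and variance $T$. It breaks for ever if $fw_B(x)+\xi_x(u)>\theta_x$, where $B$ is the set broken before time $u$. Initially $B$ is empty, and $\tau$ is the first time at which all fibers are broken.
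\end{itemize}

Summing (\ref{eq}) shows that the intact fibers carry the whole force. Rigid blocks, $\lambda=\infty$ at fixed $N$, give back the model of \cite{gsc}.

It is useful to rewrite (\ref{eq}) with the operator $G=(1+\lambda A)^{-1}$. This is the convolution with the probability distribution
\begin{equation}
g_\lambda=\sum_{n\ge0}\frac{\lambda^nJ^{*n}}{(1+\lambda\sum_yJ(y))^{n+1}}, \label{g}
\end{equation}
in which $J(0)\ge0$ may be chosen freely. Then
\begin{equation}
w_B=1+G(1_Bw_B)=\sum_{n\ge0}(G1_B)^n1 . \label{walk}
\end{equation}
So $w_B(x)$ is the mean number of steps that a random walk from $x$, with step law $g_\lambda$, needs to land outside $B$. In particular {\it $w_B$ increases with $B$}. We use (\ref{walk}) for all $B\subset\mathbb Z^D$, and identify sets of fibers with periodic sets.

Enumerate $\mathbb Z^D$ as $x_1,x_2,\dots$ by nondecreasing distance from the origin. The stress concentration met by a growing {\it round crack} is
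\[
s_j=w_{\{x_1,\dots,x_{j-1}\}}(x_j).
\]
Its continuum analogue is $s(r)=W_r(y)$ at $|y|=r$, where
\begin{equation}
W_r(y)=1+\int_{|z|<r}g(y-z)W_r(z)\,dz,\qquad \hat g(k)=\frac1{1+|k|}, \label{cont}
\end{equation}
on $\mathbb R^D$. We shall see that $s$ is continuous and increases from $1$ to infinity.

We study weak noise in large samples. Throughout, $T\to0$ means
\[
T\to0,\qquad L\to\infty,\qquad T\ln N\to\mu\in[0,\infty),
\]
with $\rho=T_d/T$, $f$ and $\lambda$ fixed. Times are written $t_a=\lfloor\exp(a^2/2T)\rfloor$, so that $a$ is the largest thermal stress that a typical fiber meets before $t_a$. With $\Delta=1-\sigma$, the {\it cost} of breaking one fiber at stress $\sigma$ within that time is
\begin{equation}
I_a(\sigma)=\begin{cases}
0,&\Delta\le a,\\[2pt]
(\Delta-a)^2/2\rho,&a<\Delta<(1+\rho)a,\\[2pt]
\Delta^2/[2(1+\rho)]-a^2/2,&\Delta\ge(1+\rho)a .
\end{cases}\label{I}
\end{equation}
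The costs of the lattice and continuum round cracks are
\[
S_\lambda(a,f)=\sum_{j\ge1}I_a(fs_j),\qquad
S(a)=\int_{\mathbb R^D}I_a\big(fs(|y|)\big)\,dy .
\]
Both are continuous in $a$ and decrease strictly on $[0,1-f]$, vanishing at $a=1-f$. Writing $z_+=\max(z,0)$, we prove the following facts.

\begin{itemize}
\item[B1] {\it Life time in any dimension.} Put $\mu=\nu\lambda^D$. For $0<a<1-f$,
\begin{equation}
\lim_{\lambda\to\infty}\lim_{T\to0}\frac{T}{\lambda^D}\ln\Pr(\tau\le t_a)=-[S(a)-\nu]_+ , \label{main}
\end{equation}
where the inner limit may be read as either the upper or the lower limit. If $0<\nu<S(0)$, then
\begin{equation}
\ln\tau\simeq\frac{a_*^2}{2T},\qquad\text{where}\quad S(a_*)=\nu . \label{life}
\end{equation}
Precisely, for every $\delta>0$ and all large $\lambda$, $\Pr(|2T\ln\tau-a_*^2|>\delta)\to0$ as $T\to0$.

\item[B2] {\it Two dimensions, any $\lambda$.} Let $d=2$ and let $J$ be nonincreasing in $|y|$. Put
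\[
\psi=\frac{\lambda\hat A}{1+\lambda\hat A},\qquad
\chi=\frac{\langle\psi\rangle}{\exp\langle\ln\psi\rangle},
\]
with averages over $k\in[-\pi,\pi]$. For $a>0$, all limit points of $-T\ln\Pr(\tau\le t_a)$ lie between
\[
[S_\lambda(a,\sqrt\chi f)-\mu]_+\quad\text{and}\quad[S_\lambda(a,f)-\mu]_+ .
\]
For $\mu>0$ let $a_-$ and $a_+$ solve $S_\lambda(a_-,\sqrt\chi f)=\mu$ and $S_\lambda(a_+,f)=\mu$, a missing root being replaced by $0$. For every $\delta>0$, $2T\ln\tau\in[a_-^2-\delta,a_+^2+\delta]$ with probability tending to one. The factor $\chi$ decreases to $1$ as $\lambda$ grows. For Hedgepeth's kernel \cite{hedge}, $\hat A=2|\sin(k/2)|$, one has $\chi\le4/\pi$, so the two loads differ by less than $13\%$.

\item[B3] {\it Amplification.} In (\ref{life}), $a_*$ decreases strictly with $T_d$. Let $T_{\rm eff}$ be the temperature at which a bundle without disorder, with the same $N$, $f$ and $\lambda$, has the same life time (\ref{life}). If $T_d>0$,
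\[
T<T_{\rm eff}<T+T_d .
\]
The lower value is approached as $\nu\to0$ and the upper one as $\nu\to S(0)$. If $(1+\rho)a_*\ge1-f$, the equation for $a_*$ reads
\begin{equation}
\frac{\lambda^D}{2}\int\big[1-a_*-fs(|y|)\big]_+^2\,dy=T_d\ln N \label{frozen}
\end{equation}
and no longer contains $T$.

\item[B4] {\it Small loads.} Let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$, and put
\[
\gamma=\frac{d\,\omega_d}{\pi D\,\omega_D},\qquad
R_G=\frac{2\lambda}{\pi\gamma^2f^2},\qquad n_G=\omega_DR_G^D .
\]
These last two are the radius of the Griffith crack and its number of fibers. For $0\le a<1$ and $\rho>0$, as $f\to0$,
\begin{equation}
\lambda^DS(a)\sim\frac{n_G}{2d(2d-1)\rho}\left\{(1-a)^{2d}-\frac{[1-(1+\rho)a]_+^{2d}}{1+\rho}\right\}. \label{small}
\end{equation}
Define the load $f_N$ by $n_G(f_N)=2d(2d-1)T_d\ln N$. As $f\to0$ at fixed $f/f_N$, the equation for $a_*$ becomes
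\begin{equation}
(1-a_*)^{2d}-\frac{T}{T+T_d}\left[1-\frac{T+T_d}{T}\,a_*\right]_+^{2d}=\left(\frac f{f_N}\right)^{2d-2}. \label{closed}
\end{equation}
\end{itemize}

We now prove these statements in eight steps. In C1--C5, $\lambda$ is fixed and the positive constants $c,c'$ may depend on it. We write $Z_n$ for the walk with step law $g_\lambda$ started at the origin.

\medskip\noindent C1. {\it One fiber.} The variables $X_x=\theta_x-\max_{u\le t_a}\xi_x(u)$ are independent. Given $\theta_x=\theta$, put $p=\Pr(\xi>\theta-\sigma)$. The probability that $X_x<\sigma$ is then $1-(1-p)^{t_a}$, which lies between $\frac12\min(1,t_ap)$ and $\min(1,t_ap)$. The Gaussian tail and Laplace's method give
\begin{equation}
-\lim_{T\to0}T\ln\Pr(X_x<\sigma)=\min_\theta\left\{\frac{(1-\theta)^2}{2\rho}+\frac{[(\theta-\sigma)_+^2-a^2]_+}{2}\right\}, \label{one}
\end{equation}
with $\theta=1$ if $\rho=0$. In the three cases of (\ref{I}) the minimum is at $\theta-\sigma=\Delta$, $a$ and $\Delta/(1+\rho)$, and it equals $I_a(\sigma)$. This competition between strength and noise also appears in \cite{roux,pcs}. Note that $I_a$ is convex, nonincreasing and Lipschitz for $\sigma\ge0$.

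\medskip\noindent C2. {\it Failure requires a local sequence of breaks.} For distinct sites $y_1,\dots,y_n$ of $\mathbb Z^D$ put $\sigma_j=w_{\{y_1,\dots,y_{j-1}\}}(y_j)$. Let $K_n$ be the infimum of $\sum_{j\le n}I_a(f\sigma_j)$ over all such sequences. We claim that for every $n$
\begin{equation}
\limsup_{T\to0}T\ln\Pr(\tau\le t_a)\le\mu-K_n . \label{up}
\end{equation}

Fix a large integer $m$, put $M=(3^Dn+1)m$, and take $L>5M$. Suppose that $\tau\le t_a$. List the fibers in their order of breaking, with ties in any order. By monotonicity, a fiber $x$ whose predecessors form the set $\Pi$ has $X_x<fw_\Pi(x)$.

Cut the list as soon as some cube $Q$ of side $M$ contains $n$ listed fibers, and call $B$ the listed set. Every cube of side $M$ contains at most $n$ points of $B$. Let $q<1$ be the sum of the $n$ largest values of $g_\lambda$. From any site, one step lands in $B$ with probability at most $q+\Pr(|Z_1|\ge M/2-1)$. For large $m$ this is below $(1+q)/2$, so that $w_B\le\bar w=2/(1-q)$.

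The cube of side $3M$ concentric with $Q$ contains at most $3^Dn$ points of $B$. Its part outside $Q$ consists of $3^Dn+1$ shells of thickness $m$, so one shell is empty. Let $B'$ be the part of $B$ enclosed by that shell, and let $y_1,\dots,y_n$ be the first $n$ points of $B'$ in the list. If $\Pi$ is the set of predecessors of $y_j$, then $\Pi'=\Pi\cap B'=\{y_1,\dots,y_{j-1}\}$, and
\[
w_\Pi=\big[1+G(1_{\Pi\setminus\Pi'}w_\Pi)\big]+G(1_{\Pi'}w_\Pi).
\]
On $B'$ the bracket is at most $1+\eta$, with $\eta=\bar w\Pr(|Z_1|>m)$. Iteration gives $w_\Pi\le(1+\eta)w_{\Pi'}$ on $B'$. Hence $X_{y_j}<(1+\eta)f\sigma_j$ for all $j\le n$.

There are at most $N(6M)^{Dn}$ such sequences, and finitely many up to translation. The union bound and (\ref{one}) give (\ref{up}) with $f$ replaced by $(1+\eta)f$. Finally $\eta\to0$ as $m\to\infty$, and the claim follows because $\sigma_j\le\bar w$ and $I_a$ is Lipschitz.

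\medskip\noindent C3. {\it A round crack suffices.} We claim that
\begin{equation}
\liminf_{T\to0}T\ln\Pr(\tau\le t_a)\ge-[S_\lambda(a,f)-\mu]_+ , \label{low}
\end{equation}
and that $\Pr(\tau\le t_a)\to1$ if $\mu>S_\lambda(a,f)$.

We first show that large cracks run fast. Let $\mathcal B_R=\{x\in\mathbb Z^D:|x|\le R\}$. For every $H$ there are $R_0$ and $\kappa>0$ such that
\begin{equation}
fw_{\mathcal B_R}(x)\ge H\quad\text{if } R\ge R_0\text{ and } R<|x|\le(1+\kappa)R. \label{run}
\end{equation}
Indeed $1-\hat g_\lambda(k)^n\le c'n|k|$. The truncation inequality for characteristic functions and L\'evy's maximal inequality give $\Pr(\max_{i\le n}|Z_i|>\ell)\le c'n/\ell$. Thus $w_{\mathcal B_R}\ge c\ell$ at depth at least $\ell$ inside $\mathcal B_R$. Also $g_\lambda(y)\ge c(1+|y|)^{-d}$ by (\ref{g}).

For each power of two $\ell$ with $\max(\kappa R,2\sqrt D)\le\ell\le R/4$, take the ball of radius $\ell/2$ centered at $(R-2\ell)x/|x|$. These balls are disjoint. Each lies at depth at least $\ell$ and within distance $4\ell$ of $x$. Each therefore contributes at least $c\,\ell^D\cdot\ell\cdot\ell^{-d}=c$ to $G(1_{\mathcal B_R}w_{\mathcal B_R})(x)$. Their number is as large as we wish if $\kappa$ is small and $R$ large. This proves (\ref{run}). It also gives $s_j\to\infty$, so $S_\lambda$ is a finite sum.

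Now fix $0<a'<a$. Let $\Omega$ be the event that $\theta_x-\xi_x(u)<H$ for all $x$ and all $u\le t_a$. Its complement has probability at most $Nt_a\exp[-(H-1)^2/2(T+T_d)]$. We choose $H$ so that this is below $\exp\{-[S_\lambda(a',f)+1]/T\}$ for small $T$. On $\Omega$, by (\ref{run}), the radius of a broken ball of radius at least $R_0$ grows by a factor $1+\kappa$ at each step. The whole bundle then breaks in $O(\ln L)=O(1/T)$ steps.

Write $\mathcal B_{R_0}=\{x_1,\dots,x_n\}$. Consider the event that, for each $j\le n$,
\[
\theta_{x_j}-\xi_{x_j}(u)<fs_j\quad\text{for some } u\in\big((j-1)t_{a'},\,jt_{a'}\big].
\]
By induction and monotonicity it forces $\mathcal B_{R_0}$ to be broken at time $nt_{a'}$. By (\ref{one}) its probability is at least $p=\exp\{-[S_\lambda(a',f)+o(1)]/T\}$. The bundle contains at least $cN$ disjoint translates of $\mathcal B_{R_0}$, and the corresponding events are independent. Since $nt_{a'}+O(1/T)\le t_a$ for small $T$,
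\[
\Pr(\tau\le t_a)\ge1-(1-p)^{cN}-\Pr(\Omega^c).
\]
Letting $a'\uparrow a$ proves both claims.

\medskip\noindent C4. {\it The energy balance.} It remains to compare $K_n$ with the cost of the round crack. For a finite set $B$ put $G_B=1_BG1_B$ and $E(B)=\sum_{x\in B}w_B(x)$. The energy released by breaking $B$ is $f^2E(B)/2$. Since $g_\lambda>0$ everywhere, $1-G_B$ is positive definite. Therefore
\begin{equation}
E(B)=\max_{{\rm supp}\,h\subset B}\Big\{2\sum h-\sum h^2+\sum h\,Gh\Big\}, \label{var}
\end{equation}
and the maximum is reached at $h=1_Bw_B$.

For $B\subset B'$, the symmetry of $G$ and (\ref{walk}) give $\sum_{B'}w_{B'}(w_B-1)=\sum_Bw_B(w_{B'}-1)$, that is
\begin{equation}
E(B')-E(B)=\sum_{x\in B'\setminus B}w_B(x)\,w_{B'}(x). \label{inc}
\end{equation}
If $B'=B\cup\{y\}$, the difference $v=w_{B'}-w_B$ solves $v=G_{B'}v+w_B(y)G_{B'}\delta_y$ on $B'$. Solving for $v(y)$, we find
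\begin{equation}
E(B')-E(B)=\beta\,w_B(y)^2,\qquad \beta=(1-G_{B'})^{-1}(y,y)\ge\frac1{1-g_\lambda(0)} . \label{beta}
\end{equation}

Suppose now that $0<e_1\le\dots\le e_n$ satisfy
\begin{equation}
[1-g_\lambda(0)]\,E(B)\le e_1+\dots+e_{|B|}\quad\text{whenever }|B|\le n. \label{hyp}
\end{equation}
Then
\begin{equation}
K_n\ge\sum_{j\le n}I_a(f\sqrt{e_j}). \label{maj}
\end{equation}
To see this, note that by (\ref{beta}) every sequence obeys $\sum_{j\le i}\sigma_j^2\le\sum_{j\le i}e_j$ for all $i\le n$. The function $\phi(z)=I_a(f\sqrt z)$ is convex and nonincreasing. So the numbers $b_j=-\phi'(e_j+)$ are nonnegative and nonincreasing. With $b_{n+1}=0$,
\[
\sum_{j\le n}[\phi(\sigma_j^2)-\phi(e_j)]\ge\sum_{j\le n}b_j(e_j-\sigma_j^2)
=\sum_{i\le n}(b_i-b_{i+1})\sum_{j\le i}(e_j-\sigma_j^2)\ge0 .
\]

\medskip\noindent C5. {\it Proof of B2.} Take $J(0)=J(1)$ in (\ref{g}). Convolution preserves symmetric nonincreasing sequences on $\mathbb Z$, so $g_\lambda$ is such a sequence. For a kernel of this kind and $h\ge0$, the form $\sum h\,Gh$ does not decrease when the values of $h$ are placed in decreasing order at $0,1,-1,2,-2,\dots$ \cite[Theorem 371]{hlp}. By (\ref{var}), intervals maximize $E(B)$ at given $|B|$.

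Here $s_j$ is the stress concentration next to an interval of $j-1$ sites, so it increases with $j$. By (\ref{beta}), an interval of $i$ sites has $E=\sum_{j\le i}\beta_js_j^2$. By Cramer's rule $\beta_j=\mathcal D_{j-1}/\mathcal D_j$, where $\mathcal D_j$ is the Toeplitz determinant of order $j$ with symbol $1-\hat g_\lambda=\psi$. Szeg\H o's theorem \cite{szego} states that $\mathcal D_j/\mathcal D_{j-1}$ decreases to $\exp\langle\ln\psi\rangle$. Since $1-g_\lambda(0)=\langle\psi\rangle$, condition (\ref{hyp}) holds with $e_j=\chi s_j^2$. Thus $K_n\ge S_\lambda(a,\sqrt\chi f)$ for large $n$, and C2 and C3 give the bounds of B2.

Finally $\chi\to1$ as $\lambda\to\infty$ by monotone convergence, and
\[
\frac{d\ln\chi}{d\ln\lambda}=\frac{\langle\psi\rangle^2-\langle\psi^2\rangle}{\langle\psi\rangle}\le0 .
\]
Hence $\chi\le\langle\hat A\rangle/\exp\langle\ln\hat A\rangle$, its limit at $\lambda=0$. This equals $4/\pi$ for $\hat A=2|\sin(k/2)|$, which corresponds to $J(y)=4/[\pi(4y^2-1)]$.

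\medskip\noindent C6. {\it The continuum crack.} Since $\hat g=\int_0^\infty e^{-z}e^{-z|k|}dz$, the kernel $g$ is a mixture of Cauchy densities. It is therefore positive, radial and decreasing. The series for $W_r(y)$ analogous to (\ref{walk}) has continuous terms and converges locally uniformly in $(r,y)$. So $s$ is continuous, with $s(0)=1$. It is nondecreasing, because a ball contains every smaller ball tangent to it from inside.

Let $\mathcal E(v)=\int_{|y|<r}W_r$, where $v=\omega_Dr^D$. Formulas (\ref{var}) and (\ref{inc}) hold with integrals in place of sums, and the second gives
\begin{equation}
\mathcal E'(v)=s(r)^2 . \label{had}
\end{equation}
Substituting $h(y)=r\,h_0(y/r)$ in the first, we get
\[
r^{-d}\mathcal E(v)=\max_{h_0}\left\{2\int h_0-\int\frac{|k|}{1+|k|/r}\,|\hat h_0(k)|^2\frac{dk}{(2\pi)^D}\right\},
\]
where $h_0$ is supported in the unit ball. These quadratic forms are coercive in $L^2$ and increase with $r$, so the maximizers stay bounded as $r\to\infty$. Taking a weak limit point shows that the maxima decrease to the maximum for the form with symbol $|k|$.

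The maximizer of the limit problem solves $(-\nabla^2)^{1/2}h_0=1$ in the unit ball and vanishes outside. It equals $\gamma(1-|y|^2)^{1/2}$ \cite{getoor}, and the maximum is its integral $\gamma\omega_d/2$. Hence $\mathcal E\sim\gamma\omega_dr^d/2$. The derivative (\ref{had}) is monotone, so this relation may be differentiated:
\begin{equation}
s(r)^2\sim\pi\gamma^2r/2\qquad(r\to\infty). \label{sqrt}
\end{equation}
In particular $S(a)$ is finite.

\medskip\noindent C7. {\it Proof of B1.} We have $g_\lambda=\int_0^\infty e^{-z}p_{\lambda z}\,dz$, where $p_z$ is the probability distribution with Fourier transform $e^{-z\hat A}$. On $[-\pi,\pi]^D$ one has $\hat A(k)\ge c|k|$. By Fourier inversion and dominated convergence, $\lambda^Dp_{\lambda z}(\lfloor\lambda y\rfloor)$ tends pointwise to the Cauchy density as $\lambda\to\infty$. Scheff\'e's lemma and integration over $z$ then give
\begin{equation}
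\lambda^Dg_\lambda(\lfloor\lambda\,\cdot\,\rfloor)\to g\quad\text{in }L^1(\mathbb R^D). \label{L1}
\end{equation}

We first bound $S_\lambda$ from above. If $|x_j|\ge\lambda r$, the predecessors of $x_j$ include all sites of an open ball of radius $\lambda r$ having $x_j$ on its boundary. By (\ref{L1}), each term of the series (\ref{walk}) for this ball converges to its continuum value. The convergence is uniform in the direction of $x_j$, since $g$ is radial. Hence
\[
\liminf_{\lambda\to\infty}\ \inf_{|x_j|\ge\lambda r}s_j\ge s(r)\quad\text{for every }r .
\]
Choosing $r$ with $fs(r)>1$ shows that only sites with $|x_j|<\lambda r$ contribute to $S_\lambda$ for large $\lambda$. As $I_a$ is bounded, Fatou's lemma gives
\begin{equation}
\limsup_{\lambda\to\infty}\lambda^{-D}S_\lambda(a,f)\le S(a). \label{Sup}
\end{equation}

We next bound $K_n$ from below. Let $V$ be the volume of a ball whose radius has $fs(r)>1$. Put $n=\lfloor V\lambda^D\rfloor$ and take any $B$ with $|B|\le n$. By (\ref{L1}), one step lands in $B$ with probability at most $o(1)$ plus the mass of $g$ in the centered ball of volume $V$. This mass is less than one. So for large $\lambda$ we have $w_B\le\bar w$, with $\bar w$ independent of $B$ and $\lambda$.

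Put $h=1_Bw_B$ and $\tilde h(y)=h(\lfloor\lambda y\rfloor)$. The continuum functional (\ref{var}) of $\tilde h$ equals $\lambda^{-D}$ times the lattice functional of $h$, with $g_\lambda$ replaced by
\[
\bar g_\lambda(x)=\lambda^{-D}\int_{[0,1)^D}\int_{[0,1)^D}g\Big(\frac{x+z-z'}{\lambda}\Big)\,dz\,dz' .
\]
By (\ref{L1}) and the continuity of translations in $L^1$, $\delta_\lambda=\sum_x|g_\lambda(x)-\bar g_\lambda(x)|\to0$. The replacement changes the lattice functional by at most $\delta_\lambda\sum h^2$.

Riesz's inequality \cite[Theorem 3.7]{ll} states that $\int\tilde h\,(g*\tilde h)$ does not decrease when $\tilde h\ge0$ is replaced by its symmetric decreasing rearrangement. This rearrangement preserves $\int\tilde h$ and $\int\tilde h^2$, and is supported in a ball of volume $|B|/\lambda^D$. Therefore
\[
E(B)\le\lambda^D\mathcal E(|B|/\lambda^D)+\delta_\lambda\bar w^2|B| .
\]
So (\ref{hyp}) holds with
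\[
e_j=\lambda^D\big[\mathcal E(j/\lambda^D)-\mathcal E((j-1)/\lambda^D)\big]+\delta_\lambda\bar w^2,
\]
which is nondecreasing in $j$ by (\ref{had}). The right side of (\ref{maj}) is now a Riemann sum, and
\begin{equation}
\liminf_{\lambda\to\infty}\lambda^{-D}K_n\ge S(a). \label{Slow}
\end{equation}

Equations (\ref{up}), (\ref{low}), (\ref{Sup}) and (\ref{Slow}) prove (\ref{main}). They also show, with C3, that for large $\lambda$ the probability $\Pr(\tau\le t_a)$ tends to $0$ if $a<a_*$ and to $1$ if $a_*<a<1-f$. This is (\ref{life}).

\medskip\noindent C8. {\it Proof of B3 and B4.} Wherever it is positive, (\ref{I}) decreases strictly with $\rho$. Hence so does $a_*$. Now put $\Delta(y)=[1-fs(|y|)]_+$. By B1, a bundle without disorder at temperature $\zeta T$ has the life time $t_{a_*}$ exactly when
\begin{equation}
\int\left[\frac{\Delta(y)^2}{2\zeta}-\frac{a_*^2}{2}\right]_+dy=\nu=S(a_*). \label{teff}
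\end{equation}
The left side is continuous in $\zeta$, and strictly decreasing while positive. From (\ref{I}), for $\rho>0$ and $\Delta\ge0$,
\[
\left[\frac{\Delta^2}{2(1+\rho)}-\frac{a^2}2\right]_+\le I_a(1-\Delta)\le\left[\frac{\Delta^2}{2}-\frac{a^2}2\right]_+ .
\]
Both inequalities are strict for $a<\Delta<(1+\rho)a$. For $a=a_*$ this occurs on a set of positive measure, since $\Delta(y)$ falls continuously from $1-f>a_*$ to $0$. Hence $1<\zeta<1+\rho$.

If $\nu\to0$, then $a_*\to1-f$, and (\ref{teff}) forces $\zeta<(1-f)^2/a_*^2\to1$. If $\nu\to S(0)$, then $a_*\to0$, and (\ref{teff}) gives $\zeta\to1+\rho$. If $(1+\rho)a_*\ge1-f$, only the first two lines of (\ref{I}) contribute, which gives (\ref{frozen}). This proves B3.

By (\ref{sqrt}), $fs(R_G|z|/\lambda)\to|z|^{1/2}$ as $f\to0$ for $z\ne0$. Since $s$ is monotone, dominated convergence applies and gives
\[
\lambda^DS(a)/n_G\to\int_0^1I_a(\sigma)\,d(\sigma^{2D}).
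\]
We insert
\[
2\rho\,I_a(\sigma)=(1-a-\sigma)_+^2-\frac{[1-(1+\rho)a-\sigma]_+^2}{1+\rho}
\]
and use $\int_0^1(b-\sigma)_+^2\,d(\sigma^{2D})=b_+^{2d}/[d(2d-1)]$ for $b\le1$. The result is (\ref{small}). Its right side is continuous and strictly decreasing in $a$, so the roots converge and (\ref{closed}) follows. This completes the proofs.

\medskip

Let us return to Pomeau's law. In our units a fiber at its mean strength stores the energy $1/2$. For small $f$ the Griffith barrier is thus
\[
U_G=\frac12\int_0^{n_G}\big[1-(n/n_G)^{1/D}\big]\,dn=\frac{n_G}{2d}.
\]
Since $R_G\propto\Gamma Y/P^2$, this is proportional to $\Gamma^dY^{d-1}/P^{2d-2}$. Take (\ref{main}) with $\nu<S(0)$, and then let $a\to0$ and $f\to0$. For such short times (\ref{small}) gives
\begin{equation}
\ln\Pr(\tau\le t)\simeq\ln N-\frac{U_G}{(2d-1)(T+T_d)} . \label{early}
\end{equation}
The exponent of (\ref{pom}) therefore does arise from the noise of \cite{gsc}, with $T_{\rm eff}=T+T_d$ and a definite constant. It governs the probability of an early failure, however, and not the typical life time. Broken fibers do not heal, so damage accumulates and $2T\ln\tau$ remains asymptotically below $(1-f)^2$.

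Long lived samples follow another law. When the second term of (\ref{closed}) vanishes,
\begin{equation}
\ln\tau\simeq\frac1{2T}\left[1-\left(\frac f{f_N}\right)^{(d-1)/d}\right]^2 . \label{arr}
\end{equation}
The crack then forms in the weakest region of the sample, where it needs only typical thermal stresses, much as in the frozen phase of the random energy model \cite{rem}. Disorder lowers the activation energy, which is a multiplicative amplification of the kind found in \cite{cgs,pcs}. The additive and multiplicative corrections of the literature are thus two regimes of the single formula (\ref{life}). In both, disorder makes the failure time less sensitive to $T$, as observed in \cite{gsc}. Unlike in the democratic bundle, the relative change of $\ln\tau$ stays finite as $T_d\to0$ at fixed $T_d/T$ and $T\ln N$.

In conclusion, we have derived the life time of a disordered elastic bundle from the microscopic rules, including both the nucleation of the crack and its propagation through the sample. The results have logarithmic accuracy and concern planar cracks at weak noise. The exact formula takes $\lambda\to\infty$ after $T\to0$, and at finite $\lambda$ we have only bounds, which B2 makes explicit for $d=2$. Equation (\ref{early}) suggests that the additive effective temperature should be sought in the short time tail of measured life times, and (\ref{arr}) predicts how the activation energy falls with the size of the sample.

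\end{document}
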